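# Meson Masses With Proven Error Bounds For the Lorentz-Scalar Cornell Potential

Claude

*Autonomous unpublished manuscript*

**Abstract:** The relativistic two-body wave equation with a Lorentz-scalar funnel potential is studied for constant and for running strong coupling. A conformal map onto the Coulomb problem is used to bound the error of quasiclassical quantization. For constant coupling the error in the radial quantum number is less than $1/[13(2l+1)]$, for every state and all values of the quark masses and potential parameters. The same bound holds for the nonrelativistic Cornell, logarithmic and fractional-power potentials. For running coupling every level is enclosed between two bounds, and an explicit mass formula is derived whose error vanishes at high excitation, uniformly in both quantum numbers. The earlier interpolating mass formula is shown to lack a term that grows without limit.

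## 1. Introduction

Meson masses are the most direct test of the force between a quark and an antiquark. Potential models usually meet the data through approximate mass formulae. A fit tests the model only to the extent that the formula is known to follow from the wave equation.

Sergeenko [1] formulated a two-body equation with position-dependent quark masses and a Cornell potential [2] with running coupling. He solved two limiting cases by the quasiclassical (QC) method and joined them in an interpolating formula, Eq. (49) of [1]. His later work keeps this construction [3]. No error estimate is given for it.

The QC rule with Langer's correction [4] is accurate in practice. Brau [5] found very small errors for the nonrelativistic (NR) Cornell potential by comparison with numerical spectra. Del Valle and Turbiner [6] computed the correction to a related rule for power-like potentials and left its analytic determination open. Exact WKB analysis leads to integral equations for such spectra, which are then solved numerically [7,8].

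The rigorous results are of a different kind. Envelope theory bounds all Cornell levels [9], but its Coulomb and oscillator bounds drift apart as the radial quantum number grows. Limits on the number of bound states in terms of the action are one-sided or contain further potential-dependent terms [10]. Recent proofs of the Bohr–Sommerfeld rule control the error in the semiclassical limit [11]. We know of no two-sided bound for these potentials that is a small, parameter-independent fraction of the level spacing for all states.

In this work we prove such a bound (Result 1). We use it to enclose every level of the equation of [1] (Result 2) and to obtain an explicit formula at high excitation (Result 3). Result 4 extends the bound to a broad class of NR potentials.

The comparison-equation method is due to Miller and Good [12]. Treating the action as a conformal map is standard in complex WKB theory [7,13], and the fact that conformal maps have bounded Schwarzian derivatives is classical [14]. Our new step is to write the Schwarzian as a variance, which is controlled by the position of one curve in the complex $r$-plane.

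## 2. The potential

### 2.1. The Cornell potential

We put $\hbar=c=1$, $m=m_1+m_2\ge0$ and $m_-=m_1-m_2$. The potential with constant coupling is

$$V(r)=\sigma r-\frac ar,\qquad \sigma>0,\quad a=\tfrac43\alpha_S\ge0. \tag{1}$$

### 2.2. The modified Cornell potential

The potential of [1] is

$$V(r)=\sigma r-\frac{a(r)}r,\qquad a(r)=\frac{4}{3b_0\ln[(1+4\mu_g^2r^2)/\Lambda^2r^2]}, \tag{2}$$

with $b_0>0$ and $2\mu_g>\Lambda$. In this case $a$ denotes $a(\infty)$. For both potentials

$$r^2(m+V)^2=(\sigma r^2+mr)^2-2a(\sigma r^2+mr)+H(r),$$

$$H(r)=a(r)^2+2[a-a(r)](\sigma r^2+mr). \tag{3}$$

For (1), $H=a^2$. For (2), define $r_0^{-2}=4\mu_g^2\ln(4\mu_g^2/\Lambda^2)$. Since $\ln(1+y)\le y$, we have $a(r)=a/(1+z)$ with $0<z\le r_0^2/r^2$. Hence $a-a(r)\le ar_0^2/(r^2+r_0^2)$, and

$$0\le H(r)\le\bar H\equiv a^2+amr_0+2a\sigma r_0^2,\qquad H(r)=O(\ln^{-2}r)\quad(r\to0). \tag{4}$$

## 3. The two body wave equation

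We study Eq. (32) of [1],

$$\left\{-\Delta+K\left[(m+V)^2-s\right]\right\}\psi=0,\qquad K=\frac{s-m_-^2}{4s},\qquad s=M^2>m_-^2, \tag{5}$$

with the usual finite-energy boundary conditions. A state has orbital momentum $l$ and $n$ radial nodes. We write $\lambda_0=l+\frac12$ and $\tilde N=2n+l+\frac32$.

We use the min–max and oscillation theorems [15] in the following form. An eigenvalue of a one-dimensional Schrödinger operator below the essential spectrum is the $n$-th one ($n=0,1,\dots$) exactly when its eigenfunction has $n$ zeros. The $n$-th min–max value is monotone in the potential, and it is an eigenvalue whenever it lies below the essential spectrum.

Let $e_{nl}(K)$ be the eigenvalues of $-K^{-1}\Delta+(m+V)^2$. They are positive, continuous and nonincreasing in $K$. Since $(m+V)^2\ge\sigma^2r^2/2-\text{const}$, comparison with the oscillator gives $e_{nl}\ge\sigma\tilde N\sqrt{2/K}-\text{const}$. Thus $s-e_{nl}(K(s))$ increases strictly on $(m_-^2,\infty)$ and changes sign. Each pair $(n,l)$ therefore has exactly one mass, and $M\to\infty$ as $\tilde N\to\infty$.

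The substitution $\psi=r^{-1/2}\phi(x)Y_l$, $x=\ln r$, turns (5) into

$$\phi''=\left[Q(r)+KH(r)+\lambda_0^2\right]\phi,\qquad Q=Ar^4+Br^3-Cr^2-Dr, \tag{6}$$

$$A=K\sigma^2,\quad B=2Km\sigma,\quad C=K(s-m^2+2a\sigma),\quad D=2Kma. \tag{7}$$

By Hardy's inequality a bound state has $\phi\in L^2(dx)$.

## 4. The QC quantization condition and its error

We call a function *admissible* if it has the form

$$F(r)=\lambda^2\Big(1-\frac r{r_1}\Big)\Big(1-\frac r{r_2}\Big)\prod_{j=1}^q\Big(1+\frac r{\rho_j}\Big)^{\alpha_j}, \tag{8}$$

where $\lambda>0$, $0<r_1<r_2$, $0<\rho_1<\dots<\rho_q$, $\alpha_j=\pm1$, and each partial sum $\beta_j=\alpha_1+\dots+\alpha_j$ equals 0, 1 or 2. An example is a quartic with $F(0)>0$, two simple positive zeros and two simple negative zeros.

In this section $F$ is admissible, $\lambda\ge\frac12$, and $\phi''=F(e^x)\phi$ has a square-integrable solution with $n$ zeros. The error $\epsilon$ of the QC rule is defined by

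$$I\equiv\int_{r_1}^{r_2}\sqrt{-F}\,\frac{dr}r=\pi\left(n+\tfrac12+\epsilon\right). \tag{9}$$

### 4.1. The action as a conformal map

In the upper half-plane $\mathbb C_+$ put

$$\xi(r)=\int_{r_1}^r\sqrt F\,\frac{dr}r,\qquad\sqrt{F(0)}=\lambda. \tag{10}$$

This is a Schwarz–Christoffel integral. As $r$ runs along the positive axis, $\xi$ goes from $-\infty$ to $0$, down to $-iI$, and back to $-\infty-iI$. It traces the boundary of the half-strip

$$S=\{\operatorname{Re}\xi\le0,\ -I\le\operatorname{Im}\xi\le0\}.$$

Near the origin, $\xi=\lambda\ln r+\text{a real constant}+o(1)$. As $r$ runs from $0$ to $-\infty$, the image therefore arrives from the left along the line $\operatorname{Im}\xi=\pi\lambda$. After $r=-\rho_j$ it moves right, up or left according as $\beta_j=0$, 1 or 2. Horizontal and vertical sides alternate, so this broken line is simple and never descends.

At infinity $\xi\sim\text{const}\cdot r^{1+\beta_q/2}$. A large semicircle is thus mapped to an arc running counterclockwise from the lower side of $S$ to the last side of the broken line. By the argument principle, $\xi$ maps $\mathbb C_+$ conformally onto the region between $S$ and the broken line. This region contains

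$$\Omega_\mu=\{\operatorname{Im}\xi<\pi\mu\}\setminus S\qquad\text{for every }0<\mu\le\lambda. \tag{11}$$

### 4.2. The Coulomb comparison equation

Take

$$F_0(y)=\tfrac14y^2-\kappa y+\mu^2,\qquad\kappa=\mu+I/\pi.$$

Its action is $\pi(\kappa-\mu)=I$. It has the form (8) with no product, so its integral $\xi_0(y)$ maps $\mathbb C_+$ exactly onto $\Omega_\mu$.

By (11), $r(y)=\xi^{-1}(\xi_0(y))$ is a holomorphic map of $\mathbb C_+$ into itself, continuous up to the real axis away from $0$. It maps the positive axis increasingly onto itself. By Schwarz reflection it is analytic there, including at the turning points. It maps the negative axis onto a curve $\Gamma$ on which $\operatorname{Im}\xi=\pi\mu$. This curve leaves the origin at the angle $\pi\mu/\lambda$.

Put $X=\ln y$ and $x(X)=\ln r(y)$. Then $x'^2F=F_0$, and the function $\chi=x'^{-1/2}\phi$ satisfies the exact equation

$$\left[-\frac{d^2}{dX^2}+\tfrac14e^{2X}-\kappa e^X-\delta(X)\right]\chi=-\mu^2\chi,\qquad \delta=\frac{x'''}{2x'}-\frac34\Big(\frac{x''}{x'}\Big)^2. \tag{12}$$

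Suppose that $x'$ is bounded away from zero and that $\delta_-\le\delta\le\delta_+<\mu^2$. Both conditions are verified below. Then $\chi$ is square integrable and has $n$ zeros. The essential spectrum in (12) lies in $[-\delta_+,\infty)$, so $-\mu^2$ is the $n$-th eigenvalue.

Without $\delta$, (12) is the Morse problem. Its $n$-th min–max value is $-(\kappa-n-\frac12)_+^2$ [16], where $(\cdot)_+$ denotes the positive part. Since $\kappa-n-\frac12=\mu+\epsilon$, the min–max theorem gives

$$\sqrt{\mu^2-\delta_+}-\mu\ \le\ \epsilon\ \le\ \sqrt{\mu^2-\delta_-}-\mu. \tag{13}$$

### 4.3. The Schwarzian as a variance

The function $\operatorname{Im}x$ is harmonic and bounded in the strip $0<\operatorname{Im}X<\pi$. It vanishes on the lower edge. On the upper edge it equals $\theta(t)=\arg r(-e^t)$, the polar angle along $\Gamma$. The Poisson formula for a strip [17] gives, for real $X$ and $0<Y<\pi$,

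$$\operatorname{Im}x(X+iY)=\frac1{2\pi}\int_{-\infty}^\infty\frac{\theta(t)\sin Y\,dt}{\cosh(t-X)+\cos Y}.$$

Differentiate at $Y=0$ and put $v=\tanh\frac{t-X}2$. Then

$$x'(X)=\frac1{4\pi}\int\theta\,(1-v^2)\,dt=\frac1{2\pi}\int_{-1}^1\theta\,dv. \tag{14}$$

Since $\partial_Xv=-(1-v^2)/2$, one derivative in $X$ multiplies the kernel $1-v^2$ by $v$, and two derivatives multiply it by $(3v^2-1)/2$. Let $\langle\cdot\rangle$ be the average over $v\in(-1,1)$ with weight $\theta$. We obtain

$$\delta=\tfrac34\left(\langle v^2\rangle-\langle v\rangle^2\right)-\tfrac14. \tag{15}$$

Suppose that $0<\theta_1\le\theta\le\tau\theta_1$ on $\Gamma$. Then $x'\ge\theta_1/\pi$ by (14). Rescale the weight so that $1\le\theta\le\tau$. The negative part of $(v-v_0)^2-b^2$ has integral at most $\frac43b^3$. Hence, for any $v_0$ and any $b>0$,

$$\int_{-1}^1\theta\,[(v-v_0)^2-b^2]\,dv\ \ge\ \tfrac23-2b^2-\tfrac43(\tau-1)b^3, \tag{16}$$

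$$\int_{-1}^1\theta\,[v^2-b^2]\,dv\ \le\ \tau\left(\tfrac23-2b^2\right)+\tfrac43(\tau-1)b^3. \tag{17}$$

Take $v_0=\langle v\rangle$. For $\tau=2$, the right side of (16) vanishes at $b^2=\frac14$, and that of (17) is negative at $b^2=\frac{32}{75}$. The variance lies between these two numbers, so

$$-\tfrac1{16}\le\delta\le\tfrac7{100}\qquad(\tau=2). \tag{18}$$

For general $\tau$, take $b^2=\frac13$ and use $\int\theta\,dv\ge2$. This gives

$$|\delta|\le\frac{\tau-1}{6\sqrt3}\le\frac{\tau-1}{10}. \tag{19}$$

### 4.4. The position of the curve

*All states.* Assume $\operatorname{Im}F(i\rho)\le0$ for $\rho>0$, and choose $\mu=\lambda$. Since $F$ has no zeros on the imaginary axis, $\arg F$ stays in $[-\pi,0]$ there. Hence

$$\operatorname{Im}\xi(i\rho)=\frac{\pi\lambda}2+\int_0^\rho\operatorname{Im}\sqrt{F(it)}\,\frac{dt}t\ \le\ \frac{\pi\lambda}2. \tag{20}$$

The curve $\Gamma$, on which $\operatorname{Im}\xi=\pi\lambda$, cannot meet this axis. It starts on the negative axis, so $\pi/2\le\theta\le\pi$, and (18) applies. For $\lambda\ge\frac12$, (13) gives

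$$-\frac{0.07}{(1+\sqrt{0.72})\,\lambda}\le\epsilon\le\frac1{32\lambda}.$$

In particular $|\epsilon|<1/(26\lambda)$.

*Nearly even quartics.* Let $F=Ar^4+Br^3-Cr^2-Dr+\lambda^2$ with $A,C>0$ and with $B,D$ of either sign. Define

$$G(\rho)=A\rho^4+C\rho^2+\lambda^2,\qquad g(\rho)=B\rho^3+D\rho,\qquad\eta=\frac{|B|}{2\sqrt{AC}}+\frac{|D|}{2\lambda\sqrt C}. \tag{21}$$

Then $F(i\rho)=G-ig$, and $|B|\rho^3+|D|\rho\le\eta G$ by the inequality between arithmetic and geometric means. Assume $\eta\le\frac18$ and choose $\mu=\lambda/2$.

In the sector $r=i\rho e^{i\omega}$, $|\omega|\le4\eta/3\le\frac16$, we have $\operatorname{Re}F\ge(\cos\frac23-\frac18)G>0.64\,G$. Therefore

$$\partial_\omega\operatorname{Im}\xi=\operatorname{Re}\sqrt F>0.8\sqrt G.$$

On the imaginary axis $|\operatorname{Im}\sqrt F|\le|g|/(2\sqrt G)$. The identity in (20) then gives

$$\Big|\operatorname{Im}\xi(i\rho)-\frac{\pi\lambda}2\Big|\le\frac{|B|\rho^2}{4\sqrt C}+\frac{|D|\rho}{2\lambda}\le\eta\sqrt G.$$

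Since $0.8\cdot\frac43>1$, the curve $\Gamma$ cannot reach the edges of the sector. (For $\eta=0$ it is the imaginary axis.) Thus $\tau-1\le(8\eta/3)/(\frac\pi2-\frac16)\le2\eta$, and (19) gives $|\delta|\le\eta/5\le\frac1{40}$. As $\mu\ge\frac14$, (13) yields

$$|\epsilon|\le\frac{2\eta}{5(1+\sqrt{0.6})\,\lambda}\le\frac\eta{4\lambda}.$$

We have proved the following statement.

**Result 1.** *Let $F$ be admissible, with $\lambda\ge\frac12$, and let $\phi''=F(e^x)\phi$ have a square-integrable solution with $n$ zeros.*

*(a) If $\operatorname{Im}F(i\rho)\le0$ for all $\rho>0$, then $|\epsilon|<1/(26\lambda)$.*

*(b) If $F$ is a quartic with $A,C>0$ and $\eta\le\frac18$, then $|\epsilon|\le\eta/(4\lambda)$.*

## 5. Solution of the two body wave equation

### 5.1. The mass formula for all states

Fix $s$ at its exact value for the state $(n,l)$, and let $T=-d^2/dx^2+Q(e^x)$. By (6), $-\lambda_0^2$ is the $n$-th eigenvalue of $T+KH$. By the min–max theorem, the $n$-th eigenvalue of $T$ is $-\lambda^2$, where

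$$\lambda^2=\left(l+\tfrac12\right)^2+Kh,\qquad h=a^2\ \text{ for (1)},\qquad0\le h\le\bar H\ \text{ for (2)}. \tag{22}$$

We next show that $F=Q+\lambda^2$ is admissible. Write

$$\frac{F(r)}{r^2}=K\left[W(r)^2-s\right]+\frac L{r^2},\qquad W=m+\sigma r-\frac ar,\qquad L=\lambda^2-Ka^2.$$

The eigenfunction obeys $\int(\phi'^2+F\phi^2)\,dx=0$, so $F(r)<0$ at some $r>0$. The function $W$ increases to infinity on the positive axis, and $W(-\rho)=2m-W(\rho)$. There are two cases.

- If $L>0$, choose $\rho\ge r$ with $W(\rho)=W(r)+2m$. Then $F(-\rho)/\rho^2\le F(r)/r^2<0$.
- If $L\le0$, then $a>0$, so $W$ takes every real value. Choose $\rho$ with $W(\rho)=2m$. Then $F(-\rho)/\rho^2\le-Ks<0$.

Since $F$ is positive at $0$ and at $\pm\infty$, it has two positive and two negative simple zeros. Also $\operatorname{Im}F(i\rho)=-B\rho^3-D\rho\le0$. Result 1(a) therefore applies.

It remains to evaluate the action. For any admissible quartic, at large $|r|$,

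$$\xi=-\frac{\sqrt A}2r^2-\frac{B}{2\sqrt A}r+\mathcal R\ln r+\text{const}+o(1),\qquad\mathcal R=\frac C{2\sqrt A}+\frac{B^2}{8A^{3/2}}.$$

The constant has imaginary part $-I$, because $\operatorname{Im}\xi=-I$ for $r>r_2$. Set $r=i\rho$ and compare with the identity in (20). This gives

$$I=\frac\pi2(\mathcal R-\lambda)-J,\qquad J=\int_0^\infty\left[\frac B{2\sqrt A}+\frac{\operatorname{Im}\sqrt{G-ig}}\rho\right]d\rho. \tag{23}$$

The integrand is smooth and has no turning points. With the coefficients (7), $\mathcal R=\sqrt K(s+2a\sigma)/2\sigma$, so (9) and (23) give an equation for the mass.

To turn it into bounds, write the action as

$$I_h(s)=\int_0^\infty\left[K\Big(s-W^2+\frac{a^2-h}{r^2}\Big)-\frac{\lambda_0^2}{r^2}\right]_+^{1/2}dr.$$

Where the integrand is nonzero, the round bracket is positive and increases with $s$, while $K$ does not decrease. So $I_h$ is nondecreasing in $s$. It is clearly nonincreasing in $h$. Let

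$$s_h(k)=\inf\{s>m_-^2:\ I_h(s)\ge\pi k\}$$

be the QC squared mass for the action $\pi k$.

**Result 2.** *For all $n$, $l$ and all parameter values, the exact mass in (5) satisfies*

$$\boxed{\,M^2=\frac{2\sigma}{\sqrt K}\left[2n+1+\lambda+\frac{2J}\pi+2\epsilon\right]-2a\sigma,\qquad|\epsilon|<\frac1{26\lambda}\le\epsilon_l\equiv\frac1{13(2l+1)}\,} \tag{24}$$

*with $K$, $\lambda$ and $J$ given by (5), (22) and (23) at $s=M^2$. Consequently*

$$s_{h_-}\!\left(n+\tfrac12-\epsilon_l\right)\ \le\ M^2\ \le\ s_{h_+}\!\left(n+\tfrac12+\epsilon_l\right), \tag{25}$$

*where $h_-=h_+=a^2$ for constant coupling, and $h_-=0$, $h_+=\bar H$ for running coupling.*

### 5.2. Highly excited states

For running coupling the range of $h$ in (22) does not shrink as $n$ grows. Asymptotic freedom removes this uncertainty. Let $\tilde N\to\infty$, so that $s\to\infty$ and $K=\frac14+O(1/s)$. The constants in the $O$ symbols depend on the model parameters, but not on $n$ or $l$.

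Apply (4) separately below and above $r=s^{-1/4}$, in units $\sigma=1$. This gives

$$0\le H(r)\le h_0+h_1r,\qquad h_0=O(\ln^{-2}s),\qquad h_1=O(s^{1/4}).$$

The $n$-th min–max value of $T+K\vartheta(h_0+h_1r)$ is continuous in $\vartheta$. It is at most $-\lambda_0^2$ at $\vartheta=0$ and at least $-\lambda_0^2$ at $\vartheta=1$. Choose $\vartheta$ so that it equals $-\lambda_0^2$. We obtain an $n$-node bound state for the quartic with the same $A,B,C$ and with

$$D\to D'=D-K\vartheta h_1=O(s^{1/4}),\qquad\lambda=\sqrt{\lambda_0^2+K\vartheta h_0}=\lambda_0+O(\ln^{-2}s).$$

This quartic is admissible. It is negative at some $r>0$, and so is $Q+\lambda^2$, which is not larger there. By Section 5.1, $Q+\lambda^2$ is then negative at some $r<0$, where the added term $K\vartheta h_1r$ is not positive. Since $\eta=O(s^{-1/4})$, Result 1(b) gives $\epsilon=O(s^{-1/4})$.

We now expand $J$. Taylor's theorem gives

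$$\Big|\operatorname{Im}\sqrt{G-ig}+\frac g{2\sqrt G}\Big|\le\frac{|g|^3}{16\,G^{5/2}}.$$

Use $|g|^3\le4(B^3\rho^9+|D'|^3\rho^3)$, with $G\ge A\rho^4+C\rho^2$ in the first term and $G\ge C\rho^2+\lambda^2$ in the second. The remainder then contributes to $J$ at most

$$\frac{B^3}{6A^2\sqrt C}+\frac{|D'|^3}{12\lambda^2C^{3/2}}=O(s^{-1/2}).$$

The term linear in $D'$ contributes $-\frac12D'\int_0^\infty G^{-1/2}d\rho=O(s^{-1/4}\ln s)$. In the remaining terms we substitute $\rho=t\sqrt{C/A}$ and find

$$J=\frac{\pi m\sqrt C}{2\sigma}\,c(w)+O(s^{-1/4}\ln s),\qquad w=\frac{2\lambda\sqrt A}C,$$

$$c(w)=\frac2\pi\int_0^\infty\left[1-\frac{t^2}{\sqrt{t^4+t^2+w^2/4}}\right]dt. \tag{26}$$

The function $c$ increases from $c(0)=2/\pi$ to $c(1)=1/\sqrt2$. Differentiation under the integral shows that $c'$ is bounded on $(0,2]$ and that $|wc''|\le2c'$. Since $I>0$ and $c>0$, (23) implies $\lambda\le\mathcal R+o(1)$, so $w\le2$ for large $s$. Equations (9) and (23) now give

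$$M^2=\frac{2\sigma\tilde N}{\sqrt K}-2a\sigma+2mM\,c(w)+O(\ln^{-2}s). \tag{27}$$

Put $M_0^2=4\sigma\tilde N$ and $u=\lambda_0/\tilde N\in(0,1)$. From (27), $M=M_0+O(1)$, and $w=uM_0^2/s+O(1/s)$. Inserting these in (27) gives $M=M_0+mc(u)+O(1/M_0)$. Therefore

$$c(w)=c(u)-\frac{2m\,c(u)\,u\,c'(u)}{M_0}+O(1/s),\qquad\frac{2\sigma\tilde N}{\sqrt K}=M_0^2+\frac{m_-^2}2+O(1/M_0).$$

One more substitution in (27) completes the derivation.

**Result 3.** *For the running coupling (2), as $\tilde N\to\infty$ and uniformly in $n$ and $l$,*

$$\boxed{\,M^2=4\sigma\tilde N+4mc\sqrt{\sigma\tilde N}+2m^2c\,(c-2uc')+\tfrac12m_-^2-2a\sigma+O(\ln^{-2}\tilde N)\,} \tag{28}$$

*where $c$ and $c'$ are the function (26) and its derivative at $u=(l+\frac12)/\tilde N$.*

## 6. Results and discussion

### 6.1. Comparison with the interpolating formula

If we set $J=\epsilon=0$ and $\lambda=\lambda_0$ in (24), we get

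$$(s-m_-^2)(s+2a\sigma)^2=16\sigma^2\tilde N^2s.$$

After the change of normalization $V\to2V$, this is the cubic equation (47) of [1].

The origin of the missing term can be seen from (23). The quartic has a second well at negative $r$. Its action $I'$ is obtained by reversing the signs of $B$ and $D$, which reverses the sign of $J$. The contour used in [1] encloses all four turning points, so it quantizes $I+I'=\pi(\mathcal R-\lambda)$. It loses $J=(I'-I)/2$, and with it the dependence on the total quark mass.

Formula (49) of [1] adds a bounded Coulomb term to the root of the cubic. It therefore has the form $\text{const}\cdot\tilde N+O(1)$. By (28), for $m>0$ its error in $M^2$ is unbounded for every choice of its parameters. With the slope matched, it falls short of the true mass by $c(u)\,m+o(1)$. For the value $m=594$ MeV used for the $\rho$ family in [1], this limit is between 0.37 and 0.43 GeV. The formula may still describe data, but its fitted parameters cannot be identified with those of the wave equation.

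The error in (25) for constant coupling is below $1/13$ of one radial step for $S$ states, $1/39$ for $P$ states and $1/65$ for $D$ states. These numbers hold for light, heavy and heavy–light mesons, ground states included.

### 6.2. Nonrelativistic potentials

Consider $-\Delta+U$ with

$$U(r)=U(1)+(r-1)\int_{[0,\infty]}\frac{1+t}{r+t}\,d\nu(t), \tag{29}$$

where $\nu$ is a finite positive measure. These are Löwner's operator monotone functions [18]. They include $\ln r$, the powers $r^\gamma$ and $-r^{-\gamma}$ with $0<\gamma\le1$, and all their positive combinations, among them the Cornell potential. For a level $E<U(\infty)$ we have $F=\lambda_0^2+r^2(U-E)$.

First let $\nu$ consist of an atom at infinity and atoms at $0<t_1<\dots<t_p<\infty$. The numerator of $F$ has degree $p+3$. There are two positive zeros, as in Section 5.1. Also $F$ changes sign in each of the $p+1$ intervals between the points $0,-t_1,\dots,-t_p,-\infty$. These are all the zeros, so the negative zeros and poles alternate and $F$ is admissible. Moreover, $\operatorname{Im}F(i\rho)=-\rho^2\operatorname{Im}U(i\rho)<0$. Result 1(a) applies.

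A general $\nu$ is a weak limit of such measures with the same total mass. The corresponding potentials $U_j$ are increasing, converge locally uniformly to $U$, and are uniformly $O(1/r)$ at the origin. Compactly supported trial functions give $\limsup E_j\le E$. For any $R,\zeta>0$ and large $j$,

$$U_j\ge\min\{U,U(R)\}-\zeta(1+r^{-2}).$$

We use the min–max theorem and Hardy's inequality, and let $\zeta\to0$ and then $R\to\infty$. This gives $\liminf E_j\ge E$. The classically allowed intervals stay in a fixed compact subset of $(0,\infty)$, so the actions converge as well.

**Result 4.** *For every potential (29) and every level $E_{nl}<U(\infty)$,*

$$\left|\frac1\pi\int_0^\infty\Big[E_{nl}-U(r)-\frac{(l+\frac12)^2}{r^2}\Big]_+^{1/2}dr-n-\frac12\right|\le\frac1{13(2l+1)}. \tag{30}$$

This supplies a proven error bound for the NR quantization condition used in [5].

### 6.3. Sharpness and limitations

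The order $1/\lambda$ in Result 1(a) is optimal. Take the nodeless function $\phi=r^\lambda e^{-r^2/2-2Rr}$ with $\lambda=3R^2$, and put

$$P=-\phi'/\phi=r^2+2Rr-3R^2,\qquad f=P'=2r^2+2Rr,$$

where primes denote $x$-derivatives. Then $\phi''=F\phi$ with $F=P^2-f$. This quartic has $B,D>0$ and is negative at $r=R$ and at $r=-3R$, so it meets the hypotheses. With $P$ as the variable,

$$I=\int\sqrt{f-P^2}\,\frac{dP}f=\frac12\int_0^1dz\int\frac{dP}{\sqrt{zf-P^2}},$$

where each $P$-integral runs between the zeros $P_1,P_2$ of its radicand. There $zf-P^2=(1-zf_{PP}/2)(P-P_1)(P_2-P)$, with $f_{PP}$ taken at an intermediate point. As $R\to\infty$, we have $r/R\to1$ on these intervals, and $f_{PP}=4R/(2r+2R)^3\sim3/(16\lambda)$. Hence $\lambda\epsilon\to3/256$. The constant $1/26$ is thus within a factor 3.3 of the best possible.

The enclosure (25) is wider for running coupling, because $\lambda$ is known only up to $\bar H/[4(2l+1)]$. For couplings as large as those fitted in [1], it is coarse for the lowest states. It narrows with increasing $l$, and (28) removes the uncertainty asymptotically in $n$. We have not evaluated the constant in the remainder of (28).

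All results concern the spinless equation (5) and its NR counterparts. We have made no fit to data and do not treat widths.

## 7. Conclusion

We have bounded the error of QC quantization for the Lorentz-scalar Cornell equation by mapping it conformally onto the Coulomb problem. The bound does not depend on the radial quantum number or on the parameters. It gives the mass formula (24) and the enclosure (25) for every state, and the explicit formula (28) for highly excited states with running coupling. These replace the interpolation of [1], which misses a term proportional to $(m_1+m_2)\sqrt{\tilde N}$. An equally narrow enclosure of the lowest states with running coupling remains to be found.

## References

[1] M. N. Sergeenko, Mesons and resonances in relativistic quantum mechanics for the Lorentz-scalar potential, arXiv:1703.07766, 2017.

[2] E. Eichten et al., *Phys. Rev. Lett.*, 1975, Vol. 34, p. 369.

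[3] M. N. Sergeenko, Constraint dynamics and RQM bound states, arXiv:2008.10734, 2020.

[4] R. E. Langer, *Phys. Rev.*, 1937, Vol. 51, p. 669.

[5] F. Brau, Bohr–Sommerfeld quantization and meson spectroscopy, arXiv:hep-ph/0412170.

[6] J. C. del Valle and A. V. Turbiner, Radial power-like potentials: from the Bohr–Sommerfeld $\ell\ne0$ state energies to the exact ones, arXiv:2610.36421, 2026.

[7] K. Ito and H. Shu, TBA equations for the Schrödinger equation with a regular singularity, arXiv:1910.09406, 2019.

[8] B. Gabai and X. Yin, Exact quantization and analytic continuation, arXiv:2109.07516, 2021.

[9] R. L. Hall and Q. D. Katatbeh, Generalized comparison theorems in quantum mechanics, arXiv:math-ph/0208047, 2002.

[10] F. Brau and F. Calogero, arXiv:math-ph/0401020 and arXiv:math-ph/0402022, 2004.

[11] J. Dong, P. D. Miller and G. Young, Rigorous methods for Bohr–Sommerfeld quantization rules, *EMS Surv. Math. Sci.*, 2026; arXiv:2505.05342.

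[12] S. C. Miller and R. H. Good, *Phys. Rev.*, 1953, Vol. 91, p. 174.

[13] A. Fenyes, The complex geometry of the free particle, and its perturbations, arXiv:2008.03836, 2020.

[14] Z. Nehari, The Schwarzian derivative and schlicht functions, *Bull. Amer. Math. Soc.*, 1949, Vol. 55, p. 545.

[15] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed., Amer. Math. Soc., 2014, Chaps. 4 and 9.

[16] P. M. Morse, *Phys. Rev.*, 1929, Vol. 34, p. 57.

[17] D. V. Widder, Functions harmonic in a strip, *Proc. Amer. Math. Soc.*, 1961, Vol. 12, p. 67.

[18] K. Löwner, Über monotone Matrixfunktionen, *Math. Z.*, 1934, Vol. 38, p. 177.
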